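\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\qand}{\quad \textrm{and} \quad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator*{\LIM}{LIM}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the discretization theorem for Hecke pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Furstenberg discretization, proximality, Hecke pairs}

\begin{abstract}
Suppose that a countable group $\Gamma$ maps densely into a lcsc totally
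disconnected group $H$ with a compact open subgroup $L$. Bj\"orklund, Hartman
and Oppelmayer proved that every bi-$L$-invariant probability measure $\theta$
on $H$ comes from an absorbing measure $\tau$ on $\Gamma$, that
$\theta$-stationary spaces are $\tau$-stationary, and that such a space is
$\theta$-proximal exactly when it is $\tau$-proximal. We give a short proof of
their theorem in full. The two random walks can be run together so that they
always lie in the same coset of $L$, and the statement about proximality then
follows from the definition. We also shorten the proofs of their comparison of
Poisson boundaries and of their theorem on affine groups of local fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stationary spaces and discretizations}

Let $G$ be a locally compact second countable (lcsc) group and let
$\mu \in \Prob(G)$. A \emph{$\mu$-walk} is a sequence $z_n = g_1 \cdots g_n$,
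where the $g_n$ are independent with law $\mu$. We call $\mu$ \emph{spread-out}
if it has a density with respect to Haar measure and the semigroup generated by
$\supp \mu$ is $G$.

A \emph{$(G,\mu)$-space} is a standard Borel $G$-space $X$ with a probability
measure $\xi$ which is \emph{$\mu$-stationary}, that is, $\mu * \xi = \xi$.
Factor maps and isomorphisms are equivariant, measure-preserving, and defined on
invariant conull Borel sets. A \emph{compact model} of $(X,\xi)$ is an
isomorphic space $(M,\eta)$, where $M$ is compact metrizable and the action is
continuous. One says that $\xi$ is \emph{$\mu$-proximal}, or that $(X,\xi)$ is a
\emph{$\mu$-boundary}, if for a $\mu$-walk $(z_n)$,
\begin{equation}
\label{def_prox}
z_n \eta \ \textrm{ converges almost surely to a point mass}.
\end{equation}
It is classical that compact models exist and that \eqref{def_prox} does not
depend on the model; see Section \ref{sec:prel}.

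The problem of replacing $\mu$ by a measure on a countable subgroup, without
losing any stationary spaces, goes back to Furstenberg \cite{Fu1}, who
considered lattices. For recent progress on lattices, see \cite{ALSW,De}. This
note concerns the solution for dense subgroups of totally disconnected groups
found by Bj\"orklund, Hartman and Oppelmayer \cite{BHO}. All numbered references
to \cite{BHO}, and all comparisons with it, are to the arXiv version.

\subsection{The discretization theorem}

Fix a countable group $\Gamma$, a totally disconnected lcsc group $H$, a compact
open subgroup $L < H$ with Haar probability measure $m_L$, and a homomorphism
$\rho : \Gamma \ra H$ with dense image. Put $\Lambda = \rho^{-1}(L)$. In the
language of \cite{BHO}, $(H,L,\rho)$ is an arbitrary completion triple of a
Hecke pair $(\Gamma,\Lambda)$. We let $\Gamma$ act on $H$-spaces through $\rho$.

A measure $\tau \in \Prob(\Gamma)$ is \emph{$\Lambda$-absorbing} if
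\[
\tau(\lambda\gamma\Lambda) = \tau(\gamma\Lambda), \quad
\textrm{for all $\lambda \in \Lambda$ and $\gamma \in \Gamma$}.
\]
We write $\Prob(\Gamma;\Lambda)$ for the set of such measures, and $\Prob(H,L)$
for the convolution monoid of bi-$L$-invariant probability measures on $H$,
whose unit is $m_L$. The main result of \cite{BHO} is the following.

\begin{theorem}[{\cite[Theorem 1.6]{BHO}}]
\label{thm_main}
The set $\Prob(\Gamma;\Lambda)$ is a monoid under convolution, and there is an
affine monoid homomorphism $\tau \mapsto \theta_\tau$ from it onto $\Prob(H,L)$
such that the following hold for every $\tau \in \Prob(\Gamma;\Lambda)$.
\begin{enumerate}
\item[\textsc{(P1)}] If $\varphi$ is a $\theta_\tau$-integrable function on $H$
which is right-$L$-invariant, or is a homomorphism into $\bR$, then
$\tau(\varphi \circ \rho) = \theta_\tau(\varphi)$. \vspace{0.1cm}

\item[\textsc{(P2)}] $\supp \theta_\tau = L\rho(\supp\tau)L$. Moreover,
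$\theta_\tau$ is spread-out if $\tau$ is, and compactly supported if $\tau$ is
finitely supported. \vspace{0.1cm}

\item[\textsc{(P3)}] $\tau * \xi = \theta_\tau * \xi$ for every $L$-invariant
measure $\xi$ on a Borel $H$-space. Moreover, $(H,\theta_\tau)$-spaces are
$(\Gamma,\tau)$-spaces. \vspace{0.1cm}

\item[\textsc{(P4)}] An $(H,\theta_\tau)$-space is $\theta_\tau$-proximal if and
only if it is $\tau$-proximal.
\end{enumerate}
\end{theorem}

The substantial part is \textsc{(P4)}. The proof in \cite{BHO} goes through a
criterion for proximality. By a study of conditional measures and stationary
self-joinings, it is shown there that $\eta$ is $\mu$-proximal if and only if
$\mu^{*n} * \eta^{\otimes 4}$ tends to the diagonal measure on $M^4$. The
homomorphism property and \textsc{(P3)} are then applied on the fourfold product
(see \cite[Lemma 3.11, Corollary 3.13, Proposition 4.7 and Remark 5.1]{BHO}).

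Our proof needs no criterion, no joinings and no product spaces. If $\gamma_n$
are the increments of a $\tau$-walk, $l_1,l_2,\ldots$ are independent
Haar-distributed elements of $L$, and $l_0 = e$, then
\[
h_n = l_{n-1}^{-1} \, \rho(\gamma_n) \, l_n
\]
are the increments of a $\theta_\tau$-walk. Their product telescopes, so the two
sequences of measures to be tested in \eqref{def_prox} are \emph{equal, term by
term}. The other assertions, which are elementary in \cite{BHO} as well, can be
read off once the map of \cite{BHO} is written as
$\theta_\tau = \rho_*\tau * m_L$. The proof is given in Section \ref{sec:main}.

\begin{remark}
The closest earlier idea is the correspondence between $H$-invariant Markov
chains on $H/L$ and bi-$L$-invariant random walks on $H$, on which Kaimanovich
and Woess \cite{KW} base their boundary theory. The formula for $h_n$ makes it
explicit that the $\tau$-walk and the $\theta_\tau$-walk project to the same
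such chain. Inserting Haar-distributed elements between increments is a familiar
device for bi-invariant walks. We claim only the observation that it proves
\textsc{(P4)}.
\end{remark}

\subsection{Comparison of Poisson boundaries}

The remaining two results play no part in the proof of Theorem \ref{thm_main}.
We include them because they too have short proofs. For a compact
$(G,\mu)$-space $(M,\eta)$, let $\eta^*$ be the law of $\lim_n z_n\eta$, which
exists by martingale convergence. The space $(\Prob(M),\eta^*)$ is the
\emph{canonical quasi-factor} of $(M,\eta)$.

\begin{corollary}[{\cite[Corollary 1.9]{BHO}}]
\label{cor_main}
Let $\tau \in \Prob(\Gamma;\Lambda)$ be spread-out. Let $(B_\tau,\nu_\tau)$ be
the Poisson boundary of $(\Gamma,\tau)$, and $(B,\nu)$ that of
$(H,\theta_\tau)$.
\begin{enumerate}
\item[\textsc{(i)}] $(B,\nu)$ is a $\tau$-boundary. \vspace{0.1cm}

\item[\textsc{(ii)}] If $(M,\eta)$ is a compact $(\Gamma,\tau)$-space and $\eta$
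is $\Lambda$-invariant, then $(\Prob(M),\eta^*)$ is a $\Gamma$-factor of
$(B,\nu)$. Every $\tau$-boundary whose measure is $\Lambda$-invariant is
$\Gamma$-isomorphic to a $\theta_\tau$-boundary. \vspace{0.1cm}

\item[\textsc{(iii)}] If the two Poisson boundaries are $\Gamma$-isomorphic,
then $\Lambda$ is amenable. \vspace{0.1cm}

\item[\textsc{(iv)}] The converse of \textsc{(iii)} holds if some compact model
of $(B_\tau,\nu_\tau)$ carries only one $\tau$-stationary probability measure.
\end{enumerate}
\end{corollary}

\subsection{Affine groups of local fields}

Let $K$ be a non-archimedean local field with Haar measure $m_K$, ring of
integers $\cO$, uniformizer $\varpi$ and residue field of prime order. The
subring $\Xi$ generated by $\varpi^{\pm 1}$ is dense in $K$, since the multiples
of $1$ represent all residue classes. We take
\[
\Gamma = \Xi \rtimes \langle \varpi \rangle, \quad
H = K \rtimes \langle \varpi \rangle \qand L = \cO \rtimes \{1\},
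\]
with $\rho$ the inclusion, and let $H$ act on $K$ by
$(x,\varpi^k)y = x + \varpi^k y$.

\begin{theorem}[{\cite[Theorem 1.13]{BHO}}]
\label{thm_affine}
Let $\tau \in \Prob(\Gamma;\Lambda)$ be spread-out, finitely supported, and
contracting on average, that is,
\begin{equation}
\label{drift}
\sum_{(x,\varpi^k) \in \Gamma} \tau(x,\varpi^k) \log |\varpi^k| < 0.
\end{equation}
\begin{enumerate}
\item[\textsc{(i)}] $K$ carries exactly one $\tau$-stationary probability
measure $\nu$. \vspace{0.1cm}

\item[\textsc{(ii)}] $\nu = u \, m_K$, where $u$ is strictly positive and
constant on the cosets of $\cO$. Thus $\nu$ is $\cO$-invariant and
$H$-quasi-invariant. \vspace{0.1cm}

\item[\textsc{(iii)}] $(K,\nu)$ is a $\tau$-boundary, and it is \emph{prime}:
every $\Gamma$-factor map defined on it is trivial or an isomorphism.
\vspace{0.1cm}

\item[\textsc{(iv)}] For $1 \leq p < \infty$, the representation
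$\sigma_p(\gamma)f = (d\gamma\nu/d\nu)^{1/p} \, f \circ \gamma^{-1}$ of $\Gamma$
on $L^p(K,\nu)$ has a non-zero proper closed invariant subspace.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the result from which \cite{BHO} derives counterexamples to the
Bader--Muchnik conjecture. Since $|\varpi| < 1$, condition \eqref{drift} says
that $k$ has positive mean. The inequality \cite[(1.2)]{BHO} is printed with the
opposite sign, but for the action above it is \eqref{drift} that gives
contraction.
\end{remark}

\section{Preliminaries on compact models}
\label{sec:prel}

This section only recalls why the definition of proximality makes sense, a point
for which \cite{BHO} refers to \cite{BS}. Compact models exist by Varadarajan's
theorem \cite[Theorem 2.1.19]{Zi}: every standard Borel $G$-space embeds
equivariantly as an invariant Borel subset of a compact metrizable $G$-space.
Independence of the model is contained in the following standard lemma, which we
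prove for completeness.

\begin{lemma}
\label{lemma_model}
Let $(M,\eta)$ be a compact $(G,\mu)$-space and $(z_n)$ a $\mu$-walk, and
suppose that $z_n\eta \ra \delta_x$ almost surely, for a random point $x$. Then
$x$ has law $\eta$, and $z_n\eta(f) \ra f(x)$ almost surely for every bounded
Borel function $f$. In particular, $z_n\eta' \ra \delta_{\pi(x)}$ almost surely
for every factor map $\pi$ from $(M,\eta)$ to a compact $(G,\mu)$-space
$(M',\eta')$.
\end{lemma}

\begin{proof}
By stationarity, $z_n\eta(f)$ is a bounded martingale with mean $\eta(f)$.
Taking $f$ continuous, we see that $x$ has law $\eta$. Hence the seminorm
$f \mapsto \bE|\lim_n z_n\eta(f) - f(x)|$ is at most $2\|f\|_{L^1(\eta)}$. It
vanishes on the $L^1$-dense subspace $C(M)$, and so identically. For the last
claim, take $f = f' \circ \pi$ with $f'$ in a countable dense subset of $C(M')$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
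\label{sec:main}

Since $L$ is open and $\rho(\Gamma)$ is dense, the map
$\gamma\Lambda \mapsto \rho(\gamma)L$ is a bijection $\Gamma/\Lambda \ra H/L$,
and $\rho(\Lambda)$ is dense in $L$. For an arbitrary $\tau \in \Prob(\Gamma)$,
set
\begin{equation}
\label{def_theta}
\theta_\tau = \rho_*\tau * m_L
= \sum_{\gamma \in \Gamma} \tau(\gamma) \, \rho(\gamma) m_L.
\end{equation}

\subsection*{Proof that the map is an affine surjective homomorphism}

The measure $\theta_\tau$ is affine in $\tau$, and it is the unique
right-$L$-invariant measure which gives each coset $\rho(\gamma)L$ the mass
$\tau(\gamma\Lambda)$. So every right-$L$-invariant probability measure has the
form $\theta_\tau$, and $\tau$ is absorbing if and only if $\theta_\tau$ is
left-invariant under $\rho(\Lambda)$. The stabilizer of a probability measure is
closed, whence
\[
\tau \in \Prob(\Gamma;\Lambda) \iff \theta_\tau \in \Prob(H,L).
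\]
This gives surjectivity. If $\sigma$ and $\tau$ are absorbing, then
\[
\theta_\sigma * \theta_\tau = \rho_*\sigma * (m_L * \theta_\tau)
= \rho_*\sigma * \theta_\tau = \theta_{\sigma * \tau}.
\]
The left-hand side is bi-$L$-invariant, so $\sigma * \tau$ is absorbing.
Finally, $\theta_{\delta_e} = m_L$. From now on, $\tau$ is absorbing.

\subsection*{Proof of Property \textsc{(P1)}}

For right-$L$-invariant $\varphi$, integrate $\varphi$ against
\eqref{def_theta}. An integrable homomorphism $\varphi$ is right-$L$-invariant,
because
$\theta_\tau(\varphi) = \int \varphi(hl) \, d\theta_\tau(h)
= \theta_\tau(\varphi) + \varphi(l)$ for all $l \in L$.

\subsection*{Proof of Property \textsc{(P2)}}

As $L$ is open, \eqref{def_theta} shows that $\theta_\tau$ is absolutely
continuous with support $\rho(\supp\tau)L$. This set is left-$L$-invariant since
$\theta_\tau$ is, and it is compact if $\supp\tau$ is finite. If $\supp\tau$
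generates $\Gamma$ as a semigroup, then the semigroup generated by
$\rho(\supp\tau)L$ contains $\rho(\Gamma)L = H$.

\subsection*{Proof of Property \textsc{(P3)}}

If $\xi$ is $L$-invariant, then
$\theta_\tau * \xi = \rho_*\tau * (m_L * \xi) = \tau * \xi$. A
$\theta_\tau$-stationary measure $\xi = \theta_\tau * \xi$ inherits
$L$-invariance from $\theta_\tau$, and is therefore $\tau$-stationary.

\subsection*{Proof of Property \textsc{(P4)}}

Let $\gamma_1,l_1,\gamma_2,l_2,\ldots$ be independent, where each $\gamma_n$ has
law $\tau$ and each $l_n$ has law $m_L$. Put $l_0 = e$ and
\[
h_n = l_{n-1}^{-1} \, \rho(\gamma_n) \, l_n, \quad \textrm{for $n \geq 1$}.
\]
The element $\rho(\gamma_n)l_n$ has law $\theta_\tau$, and is independent of the
$\sigma$-algebra $\cF_{n-1}$ generated by the $\gamma_j$ and $l_j$ with $j < n$.
Hence the conditional law of $h_n$ given $\cF_{n-1}$ is
$l_{n-1}^{-1}\theta_\tau = \theta_\tau$. Since $h_1,\ldots,h_{n-1}$ are
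$\cF_{n-1}$-measurable, the $h_n$ are independent with law $\theta_\tau$. Thus
\[
h_1 \cdots h_n = \rho(\gamma_1 \cdots \gamma_n) \, l_n
\]
is a $\theta_\tau$-walk.

Now let $(M,\eta)$ be a compact model of the given $(H,\theta_\tau)$-space. It
is also a compact model for the action of $\Gamma$. We have just seen that
$\eta$ is $L$-invariant, so
\[
h_1 \cdots h_n \, \eta = \gamma_1 \cdots \gamma_n \, \eta, \quad
\textrm{for all $n$}.
\]
Condition \eqref{def_prox} for $\theta_\tau$ and condition \eqref{def_prox} for
$\tau$ are therefore the same statement. This completes the proof of Theorem
\ref{thm_main}. \qed

\section{Proof of Corollary \ref{cor_main}}

We use two classical facts, both of which are also used in \cite{BHO}.
\begin{itemize}
\item[\textsc{(F1)}] (Furstenberg \cite{Fu1,Fu2}; see also
\cite[Section 2]{BS}.) For spread-out $\mu$, the Poisson boundary
$(B_\mu,\nu_\mu)$ is a $\mu$-boundary with quasi-invariant measure, and every
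$\mu$-boundary is a factor of it. The Poisson transform, which sends $F$ to
$g \mapsto g\nu_\mu(F)$, is an isometry from $L^\infty(B_\mu,\nu_\mu)$ onto the
space of bounded $\mu$-harmonic functions on $G$. Its inverse is a unital
isometry, and hence positive. \vspace{0.1cm}

\item[\textsc{(F2)}] (Mackey \cite{Mac}; see also \cite[Appendix B]{Zi}.) If
$\xi$ is quasi-invariant, then pulling back functions identifies the $G$-factors
of $(X,\xi)$, up to isomorphism, with the $G$-invariant von Neumann subalgebras
of $L^\infty(X,\xi)$. The action on $L^\infty(X,\xi)$ is weak*-continuous, so
invariance may be checked on a dense subgroup.
\end{itemize}

Let $v$ be a bounded, right-$\Lambda$-invariant, $\tau$-harmonic function on
$\Gamma$. Then $\varphi(\rho(\gamma)l) := v(\gamma)$ defines a
right-$L$-invariant function on $H$. It is $\theta_\tau$-harmonic, since
left-$L$-invariance of $\theta_\tau$ and \textsc{(P1)} give
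\[
\int_H \varphi(\rho(\gamma) l h) \, d\theta_\tau(h)
= \sum_{s \in \Gamma} v(\gamma s) \, \tau(s) = v(\gamma).
\]
Let $F_v \in L^\infty(B,\nu)$ be the inverse Poisson transform of $\varphi$. The
map $v \mapsto F_v$ is linear, positive, unital and $\Gamma$-equivariant, and
\begin{equation}
\label{repr}
v(\gamma) = \gamma\nu(F_v), \quad \textrm{for all $\gamma \in \Gamma$}.
\end{equation}

\subsection*{Proof of \textsc{(i)}}

Apply \textsc{(P3)} and \textsc{(P4)} to $(B,\nu)$.

\subsection*{Proof of \textsc{(ii)}}

For $f \in C(M)$, the above applies to $v_f(\gamma) = \gamma\eta(f)$. Since
$C(M)$ is separable and $\Gamma$ is countable, the Riesz representation theorem
gives a $\Gamma$-equivariant Borel map $\pi$, from an invariant conull subset of
$B$ to $\Prob(M)$, such that $F_{v_f} = \pi(\cdot)(f)$ almost everywhere for
each $f$. We may take $B$ compact. If $(z_n)$ is a $\tau$-walk, then
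$z_n\nu \ra \delta_b$ by \textsc{(i)}. By Lemma \ref{lemma_model} and
\eqref{repr}, the point $b$ has law $\nu$ and
\[
z_n\eta(f) = z_n\nu(F_{v_f}) \longrightarrow \pi(b)(f), \quad
\textrm{almost surely}.
\]
Hence $\lim_n z_n\eta = \pi(b)$, and so $\eta^* = \pi_*\nu$.

If $(M,\eta)$ is a compact model of a $\tau$-boundary, then
$x \mapsto \delta_x$ identifies it with $(\Prob(M),\eta^*)$, so it is a
$\Gamma$-factor of $(B,\nu)$. By \textsc{(F2)}, it is $\Gamma$-isomorphic to an
$H$-factor of $(B,\nu)$, which is a $\theta_\tau$-boundary by Lemma
\ref{lemma_model}.

\subsection*{Proof of \textsc{(iii)}}

We adapt the classical proof that the Liouville property implies amenability
(cf.\ \cite{Fu2,KV}). Fix a Banach limit, and for $w \in \ell^\infty(\Gamma)$
define the bounded $\tau$-harmonic function
\[
\widetilde{w}(\gamma) = \LIM_{n} \sum_{s \in \Gamma} w(\gamma s) \, \tau^{*n}(s).
\]
The hypothesis makes $\nu_\tau$ invariant under $\Lambda$, so $\widetilde{w}$ is
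constant on $\Lambda$ by \textsc{(F1)}. Thus $w \mapsto \widetilde{w}(e)$ is a
left-$\Lambda$-invariant mean on $\Gamma$. As $\Lambda$ acts freely on $\Gamma$,
it is amenable.

\subsection*{Proof of \textsc{(iv)}}

Let $M$ be the given model and let $\Lambda$ be amenable. The
$\Lambda$-invariant probability measures $\kappa$ on $M$ form a non-empty
compact convex set. Since $\tau$ is absorbing, this set is preserved by the
continuous affine map
\[
\kappa \mapsto \tau * \kappa
= \sum_{\gamma\Lambda} \tau(\gamma\Lambda) \, \gamma\kappa,
\]
and so contains a fixed point. By uniqueness, $\nu_\tau$ is $\Lambda$-invariant.

Let $\pi : B_\tau \ra B$ be a factor map, which exists by \textsc{(i)} and
\textsc{(F1)}. The Poisson transform $v$ of any $f \in L^\infty(B_\tau,\nu_\tau)$
is right-$\Lambda$-invariant, and by \eqref{repr} it is also the Poisson
transform of $F_v \circ \pi$. Hence $f = F_v \circ \pi$, and $\pi$ is an
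isomorphism by \textsc{(F2)}. \qed

\section{Proof of Theorem \ref{thm_affine}}

\subsection*{Proof of \textsc{(i)}}

This is the usual contraction argument; see for instance \cite{CKW}. Let $(z_n)$
be a $\tau$-walk with increments $(x_n,\varpi^{k_n})$, and put $s_0 = 0$ and
$s_n = k_1 + \cdots + k_n$. The $x_n$ are bounded, and $s_n \ra +\infty$ almost
surely by \eqref{drift} and the law of large numbers. So, almost surely,
\[
z_n y = \sum_{j=1}^n \varpi^{s_{j-1}} x_j + \varpi^{s_n} y
\longrightarrow x_\infty := \sum_{j=1}^\infty \varpi^{s_{j-1}} x_j, \quad
\textrm{for all $y \in K$}.
\]
Let $\nu$ be the law of $x_\infty$. For every $\kappa \in \Prob(K)$ we obtain
the weak limits
\begin{equation}
\label{contract}
z_n\kappa \ra \delta_{x_\infty} \ \textrm{ almost surely} \qand
\tau^{*n} * \kappa \ra \nu.
\end{equation}
By the second limit, $\nu$ is $\tau$-stationary and is the only such probability
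measure.

\subsection*{Proof of \textsc{(ii)}}

Let $\kappa$ be the Haar probability measure of $\cO$. By Theorem
\ref{thm_main}, the measures $\tau^{*n} * \kappa = \theta_{\tau^{*n}} * \kappa$
are $\cO$-invariant, and hence so is $\nu$. Thus $\nu = u \, m_K$ with $u$
constant on the cosets of $\cO$. Since $\nu \geq \tau^{*n}(\gamma) \, \gamma\nu$
for all $n$ and $\gamma$, and $\tau$ is spread-out, $\nu$ is
$\Gamma$-quasi-invariant. As $\Xi$ permutes the cosets of $\cO$ transitively,
they all have positive mass, and so $u > 0$.

\subsection*{Proof of \textsc{(iii)}}

Proximality is the first limit in \eqref{contract}, with $\kappa = \nu$, in the
compact model $K \cup \{\infty\}$.

Let $\cA \subset L^\infty(K,m_K)$ be the algebra of a $\Gamma$-factor, and let
$\cA_c$ be the set of continuous functions in $\cA$. By \textsc{(F2)}, $\cA$ is
$H$-invariant. Averaging over translations by $\varpi^n\cO$ and letting
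$n \ra \infty$ shows that $\cA_c$ is weak*-dense in $\cA$. The common periods of
the functions in $\cA_c$ form a closed subgroup $N < K$ with $\varpi N = N$. So
$N$ is a closed module over the dense subring $\Xi$, and equals $K$ or $\{0\}$.

If $N = K$, the factor is trivial. If $N = \{0\}$, then $\cA_c$ separates
points, because it is translation invariant. By second countability, a countable
subfamily separates points, and hence generates the Borel $\sigma$-algebra. Then
$\cA = L^\infty(K,m_K)$, and the factor map is an isomorphism.

\subsection*{Proof of \textsc{(iv)}}

Multiplication by $u^{1/p}$ turns $\sigma_p(\gamma)$ into a scalar multiple of
$F \mapsto F \circ \gamma^{-1}$ on $L^p(K,m_K)$. As in \cite[Section 9]{BHO}, it
therefore suffices to find non-zero $F_1,F_2 \in C_c(K)$ with
\begin{equation}
\label{orth}
\int_K (F_1 \circ \gamma^{-1}) \, \overline{F_2} \, dm_K = 0, \quad
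\textrm{for all $\gamma \in \Gamma$},
\end{equation}
since the closed span of the orbit of $F_1$ is then a proper subspace. We use
the Fourier transform, as suggested for $p = 2$ at the end of that section.

Identify $K$ with its dual by means of a non-trivial character. The Fourier
transform is a bijection of the space of locally constant, compactly supported
functions. So we may choose $F_1,F_2$ in this space whose transforms are the
indicator functions of disjoint non-empty compact open sets
$U_1,U_2 \subset \{t : |t| = 1\}$. The transform of $F_1 \circ \gamma^{-1}$ is
supported on $\varpi^k U_1$ for some integer $k$, and no such set meets $U_2$.
Plancherel's theorem now gives \eqref{orth}. \qed

\end{document}
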